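\documentclass[a4paper, 12pt, leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\BZ{\mathbb{Z}}
\def\BR{\mathbb{R}}
\def\TT{\tilde T}
\def\Inv{\operatorname{Inv}}
\def\Hom{\operatorname{Hom}}
\def\hgt{\operatorname{ht}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\itm}[1]{\par\smallskip\noindent(#1)}
\newcommand{\pf}{\par\smallskip Proof. }

\begin{document}
\title[The $a$-function and structure constants]
{Lusztig's $a$-function and the size of structure constants for Coxeter groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Coxeter group of finite rank we find the exact order of growth of each coefficient of the structure constants of the Hecke algebra, and that of the structure constants of Lusztig's ring $J$. Both families are finite sets precisely when the group has no irreducible affine parabolic subgroup of rank at least 3.
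\end{abstract}
\maketitle \setcounter{section}{-1}

\section{Introduction}

Lusztig [L1] bounded the $a$-function of an affine Weyl group by bounding the degrees of the structure constants $f_{x,y,z}$ of its Hecke algebra, which are polynomials in $\xi=q^{\frac12}-q^{-\frac12}$. Xi [X] did the same for complete Coxeter graphs, and Zhou [Z] for rank 3. For arbitrary finite rank, Chen and Hu [CH] found a bound. Hu and Xue [HX] then proved the optimal one, the largest length $N$ of an element of a finite standard parabolic subgroup. (They also report a proof by Gan, Tang and Xie, which builds on a preprint of Tang.)

These theorems say which coefficients of $f_{x,y,z}$ can be nonzero. Taking [HX] as input, we determine how large each coefficient can be. We show that every $f_{x,y,z}$ is a product of structure constants of affine parabolic subgroups and one polynomial from a finite list. From this we get, for each $k\le N$, the exact order of growth of the coefficient of $\xi^k$. We do the same for the leading coefficients $\gamma_{x,y,z}$ defined by the $a$-function, and for the number of terms in a product of two standard basis elements. For the hyperbolic groups of rank 3 treated in [Z], it follows that there are only finitely many polynomials $f_{x,y,z}$, and that the integers $\gamma_{x,y,z}$ are bounded.

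The closest earlier estimates of this kind that we know concern right-angled groups, see [NPRS, \S3]. The exceptional role of affine subgroups of rank at least 3 is familiar from Caprace's work [C] on walls, and the idea that the walls contributing to $f_{x,y,z}$ are controlled by their intersections comes from [L1] and [CH].

\section{Preliminaries}

\noindent{\bf 1.1.} Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $l$ is its length function and $e$ its identity. All constants, including those implied by $O(\cdot)$, depend only on $(W,S)$.

A subset $I$ of $S$ is \emph{spherical} if the subgroup $W_I$ is finite, and then $w_I$ is its longest element. It is \emph{affine} if $W_I$ is an irreducible affine Weyl group, type $\tilde A_1$ included. It is \emph{Euclidean} if all its connected components are affine; thus $\emptyset$ is Euclidean. Let $I^\perp$ be the set of elements of $S-I$ commuting with all of $I$. We call $I$ and $J$ \emph{orthogonal} if $J\subset I^\perp$. Put
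$$N(I)=\max\{l(w_J)\mid J\subset I\text{ spherical}\},\qquad N=N(S).$$

Take indeterminates $\xi_s$ $(s\in S)$, with $\xi_s=\xi_t$ when $s$ and $t$ are conjugate. The Hecke algebra has a $\BZ[\xi_s]$-basis $\TT_w$ $(w\in W)$, in which $\TT_w\TT_s$ equals $\TT_{ws}$ if $ws>w$ and $\TT_{ws}+\xi_s\TT_w$ if $ws<w$. Write
$$\TT_x\TT_y=\sum_{z\in W}f_{x,y,z}\TT_z.$$
Let $f_{x,y,z}(\xi)$ be the result of setting every $\xi_s$ equal to $\xi$, and let $f^{(k)}_{x,y,z}$ be its coefficient of $\xi^k$.

\itm{a} $f_{x,y,z}$ is the coefficient of $\TT_e$ in $\TT_x\TT_y\TT_{z^{-1}}$, and $f_{x,y,z}=f_{y,z^{-1},x^{-1}}=f_{y^{-1},x^{-1},z^{-1}}$. See [L2, 10.4].

\itm{b} If $x,y,z\in W_I$, then $\deg f_{x,y,z}(\xi)\le N(I)$. This is [HX, Theorem 1.5] for equal parameters.

\hd{1.2.} For the Kazhdan-Lusztig basis $C_w=q^{-\frac{l(w)}2}\sum_{y\le w}P_{y,w}q^{\frac{l(y)}2}\TT_y$ of [KL] we always take $\xi_s=q^{\frac12}-q^{-\frac12}$ for all $s$. Write $C_xC_y=\sum_zh_{x,y,z}C_z$. Each $h_{x,y,z}$ is invariant under $q^{\frac12}\mapsto q^{-\frac12}$. The number $a(z)$ is the largest degree in $q^{\frac12}$ of $h_{x,y,z}$ as $x,y$ vary, and $a(z)\le N$ by 1.1(b). Let $\gamma_{x,y,z}$ be the coefficient of $q^{\frac{a(z)}2}$ in $h_{x,y,z}$. These are the structure constants of the ring $J$ (written $\gamma_{x,y,z^{-1}}$ in [L2]).

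\itm{a} The $a$-function of $W_I$ is the restriction of that of $W$. This is property P12 of [L2], which holds by [L2, Chapter 15], [EW] and 1.1(b).

\hd{1.3.} We use [H] for root systems. Let $V$ be the geometric representation, with basis $\alpha_s$ and form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi$ be the set of roots, $\sigma_\alpha$ the reflection in $\alpha$, and $\hgt(v)$ the sum of the coordinates of $v$. Let $V_I$ be spanned by the $\alpha_s$ with $s\in I$; then $\Phi_I=\Phi\cap V_I$ is the root system of $W_I$. Every root has connected support. If $\alpha,\beta$ are roots and $b=(\alpha,\beta)$, then
\begin{equation}\label{cheb}
(\sigma_\alpha\sigma_\beta)^n\alpha=U_{2n}(b)\alpha-U_{2n-1}(b)\beta,
\end{equation}
where $U_n$ is the Chebyshev polynomial of the second kind.

\itm{a} If $u\alpha,u\beta>0$ and $w\alpha,w\beta<0$ for some $u,w\in W$, then $(\alpha,\beta)>-1$. Otherwise \eqref{cheb} gives infinitely many roots that are positive combinations of $\alpha$ and $\beta$, and $wu^{-1}$ makes infinitely many positive roots negative.

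\itm{b} Let $I$ be connected. Suppose that $v\in V_I$ has all its coordinates positive and $(v,\alpha_s)\ge0$ for $s\in I$. Then $I$ is affine if all these products vanish, and spherical otherwise. See [K, Chapter 4] and [H, 6.4, 6.5].

\hd{1.4.} Let $I$ be affine. The radical of $V_I$ is spanned by a vector $\delta$ with positive coordinates, which $W_I$ fixes. Let $I_0$ be $I$ with a special vertex removed. Then $W_I=W_{I_0}\ltimes\{t_\lambda\mid\lambda\in\Lambda\}$, where $\Lambda$ is a lattice in $V_{I_0}$ and $t_\lambda v=v+(\lambda,v)\delta$ for $v\in V_I$. We have $l(t_\lambda^n)=nl(t_\lambda)$ for $n\ge0$, and $W_I$ has $O(n^{|I|-1})$ elements of length at most $n$.

Each root of $\Phi_I$ has a unique expression $\theta+m\delta$ with $\theta\in\Phi_{I_0}$ and $m\in\BR$. We call $\theta$ its \emph{direction}. Two roots of $\Phi_I$ have product at most 1, with equality exactly when their directions agree.

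\itm{a} If a subspace $X$ of $V_{I_0}$ is spanned by roots, then $\Phi_{I_0}\cap X$ is conjugate to some $\Phi_J$ with $J\subset I_0$ and $|J|=\dim X$. Hence for each spherical $J'\subset I$ there is $J\subset I_0$ with $|J|=|J'|$ and $l(w_J)\ge l(w_{J'})$. In particular $N(I)=l(w_{I_0})$.

\itm{b} For roots $\beta_j=\theta_j+m_j\delta$ we have $\sigma_{\beta_j}=\sigma_{\theta_j}t_{-2m_j\theta_j}$, so
$$\sigma_{\beta_1}\cdots\sigma_{\beta_k}=\sigma_{\theta_1}\cdots\sigma_{\theta_k}t_\mu,\qquad
\mu=-2\sum_jm_j\,\sigma_{\theta_k}\cdots\sigma_{\theta_{j+1}}\theta_j\in\Lambda.$$

\hd{1.5.} Let $x,y\in W$ and fix a reduced expression $y=s_1\cdots s_n$. The roots $\rho_i=s_1\cdots s_{i-1}\alpha_{s_i}$, in this order, form the inversion sequence $\Inv(y)$.

\itm{a} The $\rho_j$ with $j>i$ are exactly the roots $\beta$ with $(s_1\cdots s_i)^{-1}\beta>0$ and $y^{-1}\beta<0$. So a term of $\Inv(y)$ which is a positive combination of two others stands between them.

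\smallskip
A \emph{folding} of $(x,y)$ is a subsequence $(\beta_1,\dots,\beta_k)$ of $\Inv(y)$ such that
$$x_{j-1}\beta_j<0\quad(1\le j\le k),\qquad\text{where } x_j=x\sigma_{\beta_1}\cdots\sigma_{\beta_j}.$$
Its \emph{size} is $k$ and its \emph{end} is $x_ky$. Its \emph{weight} is $\xi_{\beta_1}\cdots\xi_{\beta_k}$, where $\xi_{w\alpha_s}=\xi_s$. Expand $\TT_x\TT_{s_1}\cdots\TT_{s_n}$ from the left, and record $\rho_i$ whenever the term containing $\xi_{s_i}$ is chosen. This gives the following well-known rule (compare [CH, 1.2]).

\itm{b} $f_{x,y,z}$ is the sum of the weights of the foldings of $(x,y)$ with end $z$. By 1.1(b), every folding has size at most $N$.

\section{Coxeter groups of finite rank}

\noindent{\bf Theorem 2.1.} There is a constant $M$ with the following property. If $f_{x,y,z}\ne0$, then there are a Euclidean subset $I$ of $S$, elements $x',y',z'\in W_I$ with $l(y')\le l(y)$, and elements $x'',y'',z''\in W_{I^\perp}$ of length at most $M$, such that
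$$f_{x,y,z}=f_{x',y',z'}\,f_{x'',y'',z''}.$$

\medskip
For $0\le k\le N$, let $\kappa_k$ be the largest value of $i-|J|$, where $J$ is a spherical subset of a Euclidean set $I$, and $i$ is an integer with
$$0\le i\le l(w_J),\qquad 0\le k-i\le N(I^\perp).$$
Taking $I=\emptyset$ shows that $\kappa_k\ge0$.

Next consider all families $I_1,\dots,I_m$ $(m\ge0)$ of pairwise orthogonal, connected, non-spherical subsets of $S$. Put $(r_i,\nu_i)=(|I_i|-1,N(I_i))$ if $I_i$ is affine, and $(r_i,\nu_i)=(1,1)$ if not. Define
$$r=\max\sum_i r_i,\qquad \nu=\max\sum_i\nu_i,\qquad \kappa=\max\sum_i(\nu_i-r_i).$$
Since $l(w_J)-|J|$ is nondecreasing in $J$, 1.4(a) gives $\kappa=\max_k\kappa_k$.

A function $F$ of two or three elements of $W$ \emph{has order} $n^d$ if there are constants $c,c'>0$ satisfying two conditions. First, $F\le c'n^d$ whenever $n\ge1$ and one of the arguments has length at most $n$. Second, for each large $n$ there are arguments, all of length at most $n$, with $F\ge cn^d$.

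\hd{Theorem 2.2.} Let $(W,S)$ be a Coxeter system of finite rank.

\itm{a} For $0\le k\le N$, the coefficient $f^{(k)}_{x,y,z}$ has order $n^{\kappa_k}$.

\itm{b} As functions of $(x,y)$, the number of $z$ with $f_{x,y,z}\ne0$ has order $n^r$, and $\sum_zf_{x,y,z}(1)$ has order $n^\nu$.

\itm{c} $\gamma_{x,y,z}$ has order $n^\kappa$.

\medskip
When $a(z)=N$, the integer $\gamma_{x,y,z}$ is the coefficient $f^{(N)}_{x,y,z}$. To reach the other values of the $a$-function we prove the next inequality.

\hd{Theorem 2.3.} For all $x,y,z\in W$, the integer $\gamma_{x,y,z}$ is at most the coefficient of $q^{\frac{a(z)}2}$ in $f_{x,y,z}(q^{\frac12}+q^{-\frac12})$. In particular, $a(z)\le\deg f_{x,y,z}(\xi)$ whenever $\gamma_{x,y,z}\neq0$.

\hd{Corollary 2.4.} Each of the following conditions implies the other two.

\itm{1} The set $\{f_{x,y,z}\mid x,y,z\in W\}$ is finite.

\itm{2} The integers $\gamma_{x,y,z}$ are bounded.

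\itm{3} $S$ has no affine subset with at least 3 elements.

\pf For affine $I$ we have $N(I)>|I|-1$ exactly when $|I|\ge3$. So (3) says that $\kappa=0$. Now apply Theorem 2.2 and 1.5(b). \qed

\hd{Remarks.} In rank 3, the groups $\tilde A_2,\tilde B_2,\tilde G_2$ have $r=2$, $\nu=N=3,4,6$ and $\kappa_k=\max(0,k-2)$. Every other infinite group of rank 3 has $r=\nu=1$ and $\kappa=0$. In general $r$ is the largest rank of a free abelian subgroup of $W$ [Kr], and $r\le1$ exactly when $W$ is word hyperbolic [M].

Theorem 2.1 holds for arbitrary parameters, while our statements on $\gamma_{x,y,z}$ are for equal parameters only. The exponents are exact, but we do not compute the constants.

\smallskip
Section 3 collects lemmas on roots. Theorem 2.1 is proved in section 4, Theorem 2.2(a) in section 5, Theorem 2.2(b) in section 6, and the remaining statements in section 7.

\section{Inner products of roots}

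Brink and Howlett [BH] showed that products of roots take finitely many values in $(-1,1)$. We need the same for every bounded interval.

\hd{Lemma 3.1.} For each $c>0$ there are only finitely many positive roots of height at most $c$, and only finitely many numbers $(\alpha,\beta)$ in $[-c,c]$ with $\alpha,\beta\in\Phi$.

\pf Let $E$ be the totally real Galois number field generated by the $\cos(\pi/m_{st})$. Let $P$ be the set of algebraic integers $p\ge0$ of $E$ such that $|\phi(p)|\le p$ for every automorphism $\phi$ of $E$. It is closed under sums and products.

For finite $m=m_{st}\ge2$ and $0\le k\le m$, the number $\sin(k\pi/m)/\sin(\pi/m)$ lies in $P$. Indeed, it is the modulus of a sum of $k$ consecutive $m$-th roots of unity. Each of its conjugates has the modulus of a sum of $k$ distinct $m$-th roots of unity. Projecting on the direction of the latter sum shows that its modulus is largest for consecutive roots.

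The induction in [H, 5.4] builds the coordinates of every positive root from these numbers and from nonnegative integers by sums and products (see also [Br]). So the coordinates lie in $P$. As $E$ has only finitely many algebraic integers with all conjugates in a given bounded set, the first assertion follows.

For the second, let $\alpha\ne\pm\beta$ and $b=(\alpha,\beta)$. Since $2b$ is an algebraic integer of $E$, it suffices to show that $|\phi(b)|\le\max(1,|b|)$ for all $\phi$. Let $\lambda(b)$ be the largest modulus of a root of $T^2-2bT+1$. The coordinates of the root \eqref{cheb} are $O(n\lambda(b)^{2n})$ for fixed $\alpha,\beta$, hence so are their images under $\phi$. The vectors $\phi(\alpha)$ and $\phi(\beta)$ are independent, so $U_{2n}(\phi(b))$ obeys the same bound. If $|\phi(b)|>\max(1,|b|)$, this contradicts $|U_{2n}(\phi(b))|\ge\lambda(\phi(b))^{2n}$ and $\lambda(\phi(b))>\lambda(b)$. \qed

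\hd{Lemma 3.2.} Let $A,A'$ be sets of roots such that all products of a root of $A$ with a root of $A'$ lie in a nonempty finite set $D$. If $|A|>|D|^{|S|}$, then the difference of some two distinct roots of $A$ is orthogonal to $A'$.

\pf Choose in $A'$ a basis of its span. Two roots of $A$ have the same products with this basis. \qed

\medskip
The next lemma is essentially known, see [F], [D] and [C]. We include a proof.

\hd{Lemma 3.3.} Let $K\subset S$ and let $\alpha,\beta\in\Phi_K$ be distinct, with $(\alpha,\beta)\ge1$. After possibly exchanging $\alpha$ and $\beta$, there is $w\in W_K$ such that $\delta=w(\alpha-\beta)$ has the following properties.

\itm{a} $w\alpha>0$, $w\beta<0$, and $(\delta,\alpha_s)\le0$ for all $s\in S$.

\itm{b} The support $I\subset K$ of $\delta$ is connected and non-spherical, and $w\alpha,w\beta\in\Phi_I$.

\itm{c} The roots orthogonal to $\delta$ form the set $\Phi_{I'}\cup\Phi_{I^\perp}$ for some $I'\subset I$. If $(\alpha,\beta)=1$, then $I'=I$ is affine. If $(\alpha,\beta)>1$, then $I'$ is spherical.

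\pf Take $u\in W_K$ with $u\alpha=\alpha_s$ simple. One of $u,su$ gives $\alpha$ and $\beta$ opposite signs. So we may assume that $w\alpha>0$ and $w\beta<0$ for some $w\in W_K$. By Lemma 3.1 we can choose such a $w$ with $\hgt(w\alpha-w\beta)$ minimal.

If $\alpha_s$ is $w\alpha$ or $-w\beta$, then $(\delta,\alpha_s)=1-(\alpha,\beta)\le0$. For any other $s\in K$, the element $sw$ also satisfies the sign conditions, so $(\delta,\alpha_s)\le0$ by minimality. For $s\notin K$ the inequality is clear. This proves (a).

The set $I$ is the union of the supports of the non-orthogonal roots $w\alpha$ and $w\beta$, and $(\delta,\delta)=2-2(\alpha,\beta)\le0$. This proves (b).

Put $I'=\{s\in I\mid(\delta,\alpha_s)=0\}$. For $s\notin I$ we have $(\delta,\alpha_s)=0$ exactly when $s\in I^\perp$. So (a) gives the first assertion of (c). If $(\delta,\delta)=0$, then $I'=I$, which is affine by 1.3(b). If $(\delta,\delta)<0$, then $I'\ne I$. Let $J$ be a component of $I'$ and $v$ the part of $\delta$ supported on $J$. Then $(v,\alpha_s)\ge0$ for $s\in J$, strictly when $s$ is adjacent to $I-J$. So $J$ is spherical by 1.3(b). \qed

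\section{Reduction to the affine case}

Let $(\beta_1,\dots,\beta_k)$ be a folding of $(x,y)$, with $\beta_j=\rho_{i_j}$. Put $i_0=0$ and
$$A_j=\{\rho_i\mid i>i_j,\ x_j\rho_i<0\}\qquad(0\le j\le k).$$
Thus $\beta_j\in A_{j-1}$.

\hd{Lemma 4.1.} Let $j\ge1$ and $\beta\in A_j$. Then $|(\beta,\beta_j)|<1$, and one of $\beta$, $\sigma_{\beta_j}\beta$ lies in $A_{j-1}$.

\pf Put $\sigma=\sigma_{\beta_j}$, $b=(\beta,\beta_j)$ and $p=s_1\cdots s_{i_j-1}$. Since $\sigma p=s_1\cdots s_{i_j}$ and $x_j=x_{j-1}\sigma$, we have
\begin{equation}\label{signs}
\begin{gathered}
p^{-1}\beta_j,\ p^{-1}\beta,\ p^{-1}\sigma\beta>0,\\
y^{-1}\beta_j,\ y^{-1}\beta<0,\qquad x_{j-1}\beta_j,\ x_{j-1}\sigma\beta<0.
\end{gathered}
\end{equation}
Applying 1.3(a) to $\beta_j,\beta$ and to $\beta_j,\sigma\beta$ gives $b>-1$ and $-b>-1$. By \eqref{signs} and 1.5(a),
\begin{equation}\label{crit}
x_{j-1}\beta<0\ \Rightarrow\ \beta\in A_{j-1},\qquad y^{-1}\sigma\beta<0\ \Rightarrow\ \sigma\beta\in A_{j-1}.
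\end{equation}
If $b\ge0$, the first implication applies to $\beta=\sigma\beta+2b\beta_j$. If $b\le0$, the second applies to $\sigma\beta=\beta-2b\beta_j$. \qed

\hd{Corollary 4.2.} Any two roots of one folding have product in $(-1,3^N]$.

\pf The lower bound holds throughout $\Inv(y)$ by 1.3(a). Let $i<j$. Starting from $\beta_j\in A_{j-1}$ and applying Lemma 4.1 repeatedly, we find $\beta\in A_i$ with $\beta_j=\beta+\sum_{i<m<j}c_m\beta_m$ and all $|c_m|<2$. Hence
$$|(\beta_i,\beta_j)|\le1+2\sum_{i<m<j}|(\beta_i,\beta_m)|.$$
Induction on $j$ gives $|(\beta_i,\beta_j)|\le3^{j-i-1}$. \qed

\medskip
To compare two foldings with the same end we use a lemma on matrices.

\hd{Lemma 4.3.} Let $D\subset[-1,\infty)$ meet each bounded interval in a finite set. Fix a finite index set $E=E_+\sqcup E_-$ and a number $b$. Only finitely many symmetric $E\times E$ matrices $G$ with entries in $D$ satisfy both of the following conditions.

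\itm{1} $G_{ij}\le b$ if $i,j\in E_+$ or $i,j\in E_-$.

\itm{2} $Gc=0$ for some vector $c$ with $c_i>0$ on $E_+$ and $c_i<0$ on $E_-$.

\pf Suppose that there is an infinite sequence of distinct such matrices $G$, each with its vector $c$. Pass to a subsequence along which each entry is constant or tends to $+\infty$. Let $U\ne\emptyset$ be the set of $i$ for which the row $G_i$ is not constant. Scale $c$ so that $\max_{i\in U}|c_i|=1$. We may assume that the maximum is attained at a fixed index $i_0$, and by symmetry that $i_0\in E_+$. Consider the row vector
$$p=\sum_{i\in U}c_iG_i=-\sum_{i\notin U}c_iG_i.$$

In the first sum, each term $c_iG_{ij}$ is bounded above if $j\in E_+$, and bounded below if $j\in E_-$. There is $j\in E_-$ with $G_{i_0j}\to\infty$, and for this $j$ we get $p_j\to\infty$. So along a subsequence $p/\|p\|$ tends to a vector $p^*\ne0$, with $p^*_j\le0$ on $E_+$ and $p^*_j\ge0$ on $E_-$. It follows that $\sum_jp^*_jc_j<0$ for every $c$ in the sequence.

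The second sum shows that $p$ lies in the span of the constant rows. This is a fixed subspace, so it contains $p^*$. Now $Gc=0$ gives $\sum_jp^*_jc_j=0$, a contradiction. \qed

\hd{Corollary 4.4.} Let $R(x,y,z)$ be the set of roots occurring in the foldings of $(x,y)$ with end $z$. All products of roots of $R(x,y,z)$ lie in a finite set $D_1$ depending only on $(W,S)$.

\pf Let $(\beta_1,\dots,\beta_k)$ be such a folding and $v\in V$. Then
$$\hgt(x_jv)-\hgt(x_{j-1}v)=c_j(\beta_j,v),\qquad c_j=-2\hgt(x_{j-1}\beta_j)>0.$$
Summing over $j$ gives
$$\sum_jc_j(\beta_j,v)=\hgt(zy^{-1}v)-\hgt(xv).$$
The right side is the same for a second folding $(\beta'_1,\dots,\beta'_{k'})$ with end $z$. So the Gram matrix of $\beta_1,\dots,\beta_k,\beta'_1,\dots,\beta'_{k'}$ satisfies condition (2) of Lemma 4.3. It satisfies (1) by Corollary 4.2. Its entries lie in a fixed set $D$ of the required kind, by 1.3(a) and Lemma 3.1. As $k,k'\le N$, only finitely many such Gram matrices occur. \qed

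\hd{Lemma 4.5.} Let $g\in W$, $I\subset S$ and $K=I\cup I^\perp$. Given $x,y\in W$, there are $x',y'\in W_I$, $x'',y''\in W_{I^\perp}$ and $u,w\in W$ with the following properties.

\itm{a} $l(y')=|\Inv(y)\cap g\Phi_I|$ and $l(y'')\le l(y)$.

\itm{b} The foldings of $(x,y)$ contained in $g\Phi_K$ correspond bijectively to the pairs made of a folding of $(x',y')$ and a folding of $(x'',y'')$, for suitable reduced expressions. The first member comes from the roots in $g\Phi_I$ and the second from those in $g\Phi_{I^\perp}$. Weights multiply, and a pair with ends $z',z''$ corresponds to a folding with end $uz'z''w$.

\pf We may take $g$ minimal in $gW_K$, so that $g$ preserves signs on $\Phi_K$. Write $xg=u\bar x$, with $\bar x\in W_K$ and $u$ minimal in $uW_K$. Write $g^{-1}s_1\cdots s_i=\bar y_iw_i$, with $\bar y_i\in W_K$ and $w_i$ minimal in $W_Kw_i$. Then $\bar y_0=e$.

By Deodhar's lemma there are two cases at step $i$. In the first, $w_i=w_{i-1}s_i$, $\bar y_i=\bar y_{i-1}$ and $\rho_i\notin g\Phi_K$. In the second, $w_{i-1}\alpha_{s_i}=\alpha_t$ with $t\in K$, and then $w_i=w_{i-1}$, $\bar y_i=\bar y_{i-1}t$ and $\bar y_{i-1}\alpha_t=g^{-1}\rho_i>0$. So the roots $g^{-1}\rho_i$ lying in $\Phi_K$ form the inversion sequence of a reduced expression of $\bar y=\bar y_n$.

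Take a subsequence $(g\bar\beta_1,\dots,g\bar\beta_k)$ of $\Inv(y)$ in $g\Phi_K$, and put $\bar x_j=\bar x\sigma_{\bar\beta_1}\cdots\sigma_{\bar\beta_j}$. Then $x_jg=u\bar x_j$. Since $u$ preserves signs on $\Phi_K$, the subsequence is a folding of $(x,y)$ exactly when $(\bar\beta_j)$ is a folding of $(\bar x,\bar y)$. Its end is $u\bar x_k\bar yw_n$. It remains to put $w=w_n$ and to split $\bar x$, $\bar y$ and $(\bar\beta_j)$ according to $W_K=W_I\times W_{I^\perp}$. \qed

\hd{4.6. Proof of Theorem 2.1.} We argue by induction on $|S|$. Put $R=R(x,y,z)$ and $M_1=|D_1|^{|S|}$.

Case 1: $|R|\le M_1$. There are at most $2^{M_1}$ foldings with end $z$, each of size at most $N$. So only finitely many polynomials $f_{x,y,z}$ arise in this case. Choose one triple $(x'',y'',z'')$ for each of them, and take $I=\emptyset$.

Case 2: $|R|>M_1$. By Corollary 4.4 and Lemma 3.2, there are distinct $\alpha,\beta\in R$ with $\alpha-\beta$ orthogonal to $R$. In particular $(\alpha,\beta)=1$. By Lemma 3.3(c), $R\subset g\Phi_{I_1\cup I_1^\perp}$ for some $g\in W$ and some affine set $I_1$. By Lemma 4.5, $f_{x,y,z}$ is the product of a structure constant of $W_{I_1}$ and one of $W_{I_1^\perp}$, and the lengths of their middle indices add up to $|\Inv(y)\cap g\Phi_{I_1\cup I_1^\perp}|\le l(y)$. The induction hypothesis, applied to the second factor, gives a Euclidean set $I_2\subset I_1^\perp$. Then $I=I_1\cup I_2$ is as required. \qed

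\section{The affine case}

In Lemmas 5.1--5.3 the set $S$ is affine, and we use the notation of 1.4 with $I=S$. For $0\le k\le N$, let $j(k)$ be the least size of a spherical set $J$ with $l(w_J)\ge k$. By 1.4(a) it is attained by some $J\subset S_0$. The first lemma adapts Lusztig's count of directions in [L1, \S7].

\hd{Lemma 5.1.} The directions of the roots of a folding of size $k$ span a space $X$ of dimension at least $j(k)$.

\pf Let $\bar A_i$ be the set of those directions of roots of $A_i$ that lie in $X$. Fix $i\ge1$ and put $\sigma=\sigma_{\beta_i}$. We compare $\bar A_i$ with $\bar A_{i-1}$ on each orbit of the induced action of $\sigma$ on the directions in $X$.

By Lemma 4.1, an orbit meeting $\bar A_i$ meets $\bar A_{i-1}$. Suppose that both elements of an orbit lie in $\bar A_i$. Then there are $\beta,\beta'\in A_i$ with these directions and $\beta'=\sigma\beta+m\delta$. If $m\ge0$, then $y^{-1}\sigma\beta=y^{-1}\beta'-m\delta<0$. If $m\le0$, then $x_{i-1}\beta'=x_i\beta+m\delta<0$. In either case \eqref{crit} shows that the direction of $\beta'$ lies in $\bar A_{i-1}$. By symmetry so does that of $\beta$.

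The orbit of the direction of $\beta_i$ meets $\bar A_{i-1}$, but not $\bar A_i$, by Lemma 4.1. Thus $|\bar A_i|<|\bar A_{i-1}|$ for every $i$, and $k\le|\bar A_0|$. By 1.3(a), $\bar A_0$ contains no two opposite directions. So $k\le\frac12|\Phi_{S_0}\cap X|$, and 1.4(a) completes the proof. \qed

\hd{Lemma 5.2.} If $n\ge1$ and $l(y)\le n$, then $f^{(k)}_{x,y,z}=O(n^{k-j(k)})$.

\pf We count foldings of size $k$ with end $z$. There are $O(1)$ choices for the directions $\theta_1,\dots,\theta_k$; fix them. The product $\sigma_{\beta_1}\cdots\sigma_{\beta_k}=x^{-1}zy^{-1}$ is given, hence so is the vector $\mu$ of 1.4(b). The vectors $\sigma_{\theta_k}\cdots\sigma_{\theta_{i+1}}\theta_i$ span the same space $X$ as the $\theta_i$. So some $\dim X$ of the numbers $m_i$ are determined by the others. Each of the other roots $\beta_i$ can be chosen in at most $n$ ways. Now use Lemma 5.1. \qed

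\hd{Lemma 5.3.} Let $0\le k\le N$. For each $n\ge1$ there are $x,y$ of length $O(n)$ having $\binom nk$ foldings of size $k$ whose ends take only $O(n^{j(k)})$ values. Hence $f^{(k)}_{x,y,z}$ has order $n^{k-j(k)}$.

\pf Choose $J\subset S_0$ with $|J|=j(k)$ and a reduced word $u_1\cdots u_k$ with letters in $J$. Choose $t=t_\lambda$ with $(\lambda,\alpha_s)>0$ for all $s\in S_0$. Then $\alpha_s\in\Inv(t)$ for $s\in S_0$. Let $y=t^n$, written as $n$ copies of a reduced word for $t$. The sequence $\Inv(y)$ consists of the blocks $t^b\Inv(t)$ for $0\le b<n$.

For $0\le b_1<\dots<b_k<n$, the roots $\beta_i=t^{b_i}\alpha_{u_i}$ form a subsequence of $\Inv(y)$. We have
$$\sigma_{\beta_1}\cdots\sigma_{\beta_{i-1}}\beta_i=u_1\cdots u_{i-1}\alpha_{u_i}+O(n)\delta,$$
where the first term on the right is a positive root of $\Phi_{S_0}$. So $x=t^{-cn}$ makes all these roots negative, if the integer constant $c$ is large. We obtain $\binom nk$ foldings of $(x,y)$. By 1.4(b) their ends are $xu_1\cdots u_kt_\mu y$, with $\mu\in\Lambda\cap V_J$ of norm $O(n)$. There are $O(n^{|J|})$ such $\mu$.

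Every end has length at most $l(x)+l(y)$. So the last assertion follows from the pigeonhole principle, Lemma 5.2 and 1.1(a). \qed

\hd{5.4. Proof of Theorem 2.2(a).} Now $S$ is arbitrary. For the upper bound we may assume that $l(y)\le n$, by 1.1(a). Factor $f_{x,y,z}$ as in Theorem 2.1, and factor $f_{x',y',z'}$ along the components $I_1,\dots,I_m$ of $I$. The polynomial $f_{x'',y'',z''}(\xi)$ has bounded coefficients and degree at most $N(I^\perp)$. So by Lemma 5.2, $f^{(k)}_{x,y,z}$ is a sum of $O(1)$ terms of the form
$$O\Big(\prod_{p=1}^mn^{k_p-|J_p|}\Big),$$
with $J_p\subset I_p$ spherical, $0\le k_p\le l(w_{J_p})$ and $0\le k-\sum k_p\le N(I^\perp)$. Taking $J=\bigcup J_p$ and $i=\sum k_p$ shows that each term is $O(n^{\kappa_k})$.

Conversely, let $I,J,i$ attain $\kappa_k$. Put $J_p=J\cap I_p$ and write $i=\sum k_p$ with $0\le k_p\le l(w_{J_p})$. Lemma 5.3 gives a triple in $W_{I_p}$, of lengths $O(n)$, whose coefficient of $\xi^{k_p}$ is at least a constant times $n^{k_p-|J_p|}$. Choose a spherical set $K\subset I^\perp$ and $u\in W_K$ of length $k-i$. Then $\xi^{k-i}$ occurs in $f_{w_K,u,w_K}(\xi)$. The product of all these triples gives the lower bound. \qed

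\section{The number of terms}

Fix a reduced expression of $y$. For $\alpha,\beta\in\Inv(y)$, write $\alpha\prec\beta$ if $\alpha$ comes before $\beta$ and $(\alpha,\beta)\ge1$. This is the dominance relation of [BH]. Inequalities like the next one are used in [C].

\hd{Lemma 6.1.} If $\alpha\prec\beta\prec\beta'$, then $(\alpha,\beta')\ge\max\{(\alpha,\beta),(\beta,\beta')\}$. In particular $\prec$ is a partial order.

\pf If $\alpha\prec\beta$, then $w\beta<0$ implies $w\alpha<0$ for all $w\in W$. Indeed, the inverse of some prefix of $y$ makes $-\alpha$ and $\beta$ positive, so by 1.3(a) no element makes both negative.

Therefore Lemma 3.3(a), applied to $\beta,\beta'$, gives $w$ such that $w\beta<0$ and $w(\beta'-\beta)$ has nonpositive product with every positive root. Since $w\alpha<0$, we get $(\alpha,\beta'-\beta)\ge0$. Applied to $\alpha,\beta$, it gives $w$ with $w\beta>0$ and the same property for $w(\beta-\alpha)$. Then $w\beta'>0$, so $(\beta',\beta-\alpha)\le0$. \qed

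\medskip
Let $D$ be the finite set of products of roots lying in $[-1,3^N]$, and put $L=|D|^{|S|}$. By Lemma 3.2, an antichain of $\Inv(y)$ with more than $L$ elements would contain two distinct roots with product 1, which is absurd. By Dilworth's theorem we can fix a partition of $\Inv(y)$ into at most $L$ chains. Number the roots of each chain consecutively.

The \emph{window} of a root consists of the root, the $L$ roots before it and the $L$ roots after it in its chain, provided these exist. Two roots are \emph{loose} if both have windows, and every product of a root of the first window with a root of the second lies in $D$.

Call a folding \emph{flat} if it lies in some $g\Phi_{I\cup I^\perp}$, where $I$ is affine, $|I|\ge3$, and $\Inv(y)\cap g\Phi_I$ contains two distinct roots with product 1.

\hd{Lemma 6.2.} If a folding is not flat and has $d\ge2$ pairwise loose roots, then $d\le r$.

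\pf Let $\Sigma_1,\dots,\Sigma_d$ be their windows. By Lemma 3.2 there are distinct $\alpha_i,\alpha_i'\in\Sigma_i$ whose difference is orthogonal to all $\Sigma_j$ with $j\ne i$. We construct pairwise orthogonal, connected, non-spherical sets $I_1,\dots,I_d$.

Suppose that we have $I_1,\dots,I_{i-1}$ and $u\in W$ with $u\Sigma_j\subset\Phi_K$ for all $j\ge i$, where $K=(I_1\cup\dots\cup I_{i-1})^\perp$. Apply Lemma 3.3 to $u\alpha_i,u\alpha_i'\in\Phi_K$. It gives $w,\delta,I,I'$. Put $I_i=I$ and replace $u$ by $wu$. For $j>i$, no two roots of $u\Sigma_j$ are orthogonal, so this set lies in $\Phi_{I'}$ or in $\Phi_{I^\perp}$. To continue the construction we must exclude the first possibility.

Assume that $u\Sigma_j\subset\Phi_{I'}$. Then $I'$ is not spherical, so $I'=I$ is affine. Let $\beta$ be the centre of $\Sigma_j$. The roots of $u\Sigma_j$ have the form $u\beta+m\delta$, and by 1.5(a) $m$ is strictly monotone along $\Sigma_j$.

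Let $\beta'$ be any root of the folding. If $(u\beta',\delta)\ne0$, then $(\beta',\cdot)$ is strictly monotone along $\Sigma_j$, so it takes $L+1$ values in $(-1,(\beta',\beta)]$. These lie in $D$ by Corollary 4.2, which is impossible as $L\ge|D|$. Hence $(u\beta',\delta)=0$, and the whole folding lies in $u^{-1}\Phi_{I\cup I^\perp}$.

The centre of $\Sigma_i$ is not orthogonal to $\alpha_i\in u^{-1}\Phi_I$, so it lies in $u^{-1}\Phi_I$, as does $\beta$. By Lemma 4.5, $W_I$ has a folding of size at least 2. So $N(I)\ge2$ and $|I|\ge3$. Thus the folding is flat, a contradiction. \qed

\hd{Lemma 6.3.} If $W$ is infinite, $n\ge1$ and $l(y)\le n$, then $(x,y)$ has $O(n^r)$ foldings that are not flat.

\pf For two chains, possibly equal, let $Q\subset\BZ^2$ be the set of pairs of positions whose roots have product in $D$. By Lemma 6.1, each row and each column of $Q$ is an interval.

Let $\beta,\beta'$ be two roots of a folding, with positions $p,p'$. Then $(p,p')\in Q$ by Corollary 4.2. Suppose that they are not loose. Then the square $[p-L,p+L]\times[p'-L,p'+L]$ contains two adjacent lattice points, exactly one of which is in $Q$. If these differ in the first coordinate, then $p$ is within $L$ of an end of one of $2L+1$ intervals determined by $p'$. So $\beta'$ and the two chains determine $\beta$ up to $O(1)$ choices, and we draw an arrow $\beta'\to\beta$. If they differ in the second coordinate, we draw $\beta\to\beta'$ for the same reason.

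In the resulting directed graph, choose a minimal set of vertices from which every vertex can be reached. No arrow joins two of its members, so they are pairwise loose. If the folding is not flat, there are at most $r$ of them, by Lemma 6.2 and $r\ge1$.

There are $O(1)$ choices for the size of the folding, the chains of its roots, the graph and the minimal set. There are then at most $n^r$ choices for the roots in the minimal set, and $O(1)$ choices for the others. \qed

\hd{6.4. Proof of Theorem 2.2(b).} By 1.5(b) we must count the ends and the foldings of $(x,y)$. For the upper bounds we may assume that $W$ is infinite and, by 1.1(a), that $l(y)\le n$. We argue by induction on $|S|$. Since $r\le\nu$, Lemma 6.3 leaves only the flat foldings.

Fix an affine set $I$ with $|I|\ge3$. Consider the sets $\Psi=g\Phi_I$ containing distinct roots $\alpha,\beta\in\Inv(y)$ with product 1, and put $n_\Psi=|\Inv(y)\cap\Psi|$. The vector $g^{-1}(\alpha-\beta)$ spans the radical of $V_I$. So $g\Phi_{I\cup I^\perp}$ is the set of roots orthogonal to $\alpha-\beta$, and $\Psi$ is its irreducible component containing $\alpha$. Thus the pair $\alpha,\beta$ determines both sets. As there are only $O(1)$ directions, each $\Psi$ contains at least a constant times $n_\Psi^2$ such pairs. Therefore $\sum_\Psi n_\Psi^2=O(n^2)$, and
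\begin{equation}\label{sum}
\sum_\Psi n_\Psi^{\,p}=O(n^p)\qquad(2\le p\le N).
\end{equation}

Let $r',\nu'$ be the exponents of $W_{I^\perp}$. By Lemma 4.5, 1.1(b), 1.4 and the induction hypothesis, $g\Phi_{I\cup I^\perp}$ contains $O(n_\Psi^{N(I)}n^{\nu'})$ foldings, and they have $O(n_\Psi^{|I|-1}n^{r'})$ ends. We have $N(I)\ge|I|-1\ge2$, $N(I)+\nu'\le\nu$ and $|I|-1+r'\le r$. So \eqref{sum} gives both upper bounds.

Both counts are multiplicative over orthogonal subsets. For the lower bounds it is therefore enough to attain $(r_i,\nu_i)$ in each $W_{I_i}$. If $I_i$ is not affine, take $y$ of length $n$ and $x=y^{-1}$. Each root of $\Inv(y)$ is then a folding of size 1, and their $n$ ends are distinct. If $I_i$ is affine, use Lemma 5.3 with $k=\nu_i$, so that $j(k)=r_i$. It gives $\binom n{\nu_i}$ foldings, and by Lemma 5.2 only $O(n^{\nu_i-r_i})$ of them can share an end. \qed

\section{The leading coefficients}

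\noindent{\bf 7.1.} We use Soergel bimodules over the graded real polynomial ring $R$ of [EW]. Tensor products are written as products, $(1)$ is the grading shift, $\Hom$ means maps of degree 0, and $\Hom^\bullet(X,Y)=\bigoplus_m\Hom(X,Y(m))$. We need four known facts.

\itm{a} The category is Krull-Schmidt. Its indecomposable objects are the pairwise non-isomorphic $B_w(m)$, with $\Hom(B_w,B_w)=\BR$. The multiplicity of $B_z(m)$ in $B_xB_y$ is the coefficient of $q^{\frac m2}$ in $h_{x,y,z}$. The objects $B_w$ and $B_{w^{-1}}$ are biadjoint, and each $\Hom^\bullet(B_w,R)$ is a free $R$-module of finite rank. See [S] and [EW].

\itm{b} The Rouquier complexes $F_s=[B_s\to R(1)]$ and $E_s=[R(-1)\to B_s]$, with $B_s$ in degree 0, are mutually inverse in the bounded homotopy category. The product $F_w$ of the $F_s$ along a reduced expression of $w$ depends only on $w$, up to homotopy equivalence [R].

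\itm{c} One can represent $F_w$ by a complex in degrees $\ge0$, with $F_w^0=B_w$ and $F^1_w$ a direct sum of objects $B_u(1)$ [EW, Theorem 6.9].

\itm{d} The complex $\Hom^\bullet(F_w,R)$ is acyclic if $w\ne e$. This is a special case of the main theorem of [LW].

\medskip
For a bounded complex $X$ of Soergel bimodules, put
$$\Theta X=\Hom^\bullet(X,R)\otimes_R\BR,\qquad d(X)=\sum_{i,m}\dim H^i(\Theta X)_m\,q^{\frac m2},$$
where $m$ is the internal degree. Put $\eta=q^{\frac12}+q^{-\frac12}$. We compare Laurent polynomials coefficient by coefficient.

\hd{Lemma 7.2.} $d(F_xF_yF_{z^{-1}})\le f_{x,y,z}(\eta)$.

\pf The function $d$ is unchanged by homotopy equivalences and by cohomological shifts, and $d(X(1))=q^{\frac12}d(X)$. In a distinguished triangle, its value on one term is at most the sum of its values on the other two.

Let $X$ be any bounded complex. If $ws>w$, then $d(F_wF_sX)=d(F_{ws}X)$. If $ws<w$, then $F_wE_s\simeq F_{ws}$, and the triangles given by the two-term complexes $F_s$ and $E_s$ yield
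$$d(F_wF_sX)\le q^{\frac12}d(F_wX)+d(F_wB_sX)\le\eta\,d(F_wX)+d(F_{ws}X).$$
This is the multiplication rule of 1.1, with $\eta$ in place of $\xi_s$.

Moreover $d(F_e)=1$. For $w\ne e$ we have $d(F_w)=0$ by 7.1(d), since a bounded acyclic complex of free modules is contractible. By induction on $n$, it follows for any $s_1,\dots,s_n\in S$ that $d(F_wF_{s_1}\cdots F_{s_n})$ is at most the coefficient of $\TT_e$ in $\TT_w\TT_{s_1}\cdots\TT_{s_n}$, evaluated at $\xi_s=\eta$. Now use 1.1(a). \qed

\hd{7.3. Proof of Theorem 2.3.} Put $a=a(z)$ and $X=F_xF_yF_{z^{-1}}$, using the complexes of 7.1(c). By adjunction,
$$\Hom(X^0,R(-a))\cong\Hom(B_xB_y,B_z(-a)).$$
By 7.1(a), the maps on the right that are not split surjections form a subspace $Y$ of codimension $\gamma_{x,y,z}$.

Since $X$ lies in degrees $\ge0$, the space $H^0(\Theta X)_{-a}$ is a quotient of $\Hom(X^0,R(-a))$. The kernel is spanned by the multiples of maps by polynomials of positive degree, together with the maps factoring through the differential $X^0\to X^1$. After adjunction, the kernel is spanned by maps factoring through objects of three kinds:

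\itm{1} $B_z(-a-m)$ with $m>0$, from the polynomials;

\itm{2} $B_uB_y(1)$ or $B_xB_u(1)$, from the differentials of $F_x$ and $F_y$;

\itm{3} $B_{u^{-1}}(-a-1)$, from the differential of $F_{z^{-1}}$.

\smallskip
None of these objects has $B_z(-a)$ as a summand. This is clear for (1) and (3). In case (2), $B_z(-a-1)$ would be a summand of $B_uB_y$ or of $B_xB_u$, contrary to the definition of $a(z)$.

So the kernel lies in $Y$, and $\gamma_{x,y,z}\le\dim H^0(\Theta X)_{-a}$. By Lemma 7.2, this is at most the coefficient of $q^{-\frac a2}$ in $f_{x,y,z}(\eta)$, which equals that of $q^{\frac a2}$. \qed

\hd{7.4. Proof of Theorem 2.2(c).} By Theorem 2.3 we have $\gamma_{x,y,z}\le\sum_{k\le N}2^kf^{(k)}_{x,y,z}$. So the upper bound follows from Theorem 2.2(a).

For the lower bound, take a family attaining $\kappa$ and discard its non-affine members. The union of the others is a Euclidean set $I$. Apply Lemma 5.3 to each component $I_i$, with $k=N(I_i)$. We get $x,y,z\in W_I$ of length $O(n)$ such that $f^{(N(I))}_{x,y,z}$ is at least a constant times $n^\kappa$.

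All structure constants $f$ of $W_I$ have degree at most $N(I)$. The transition matrices between the bases $C_w$ and $\TT_w$ have entries in $\BZ[q^{-\frac12}]$ and are congruent to the identity modulo $q^{-\frac12}$. Hence all structure constants $h$ of $W_I$ have degree at most $N(I)$, and the coefficient of $q^{\frac{N(I)}2}$ in $h_{x,y,z}$ is $f^{(N(I))}_{x,y,z}$. By 1.2(a) we get $a(z)=N(I)$, so $\gamma_{x,y,z}=f^{(N(I))}_{x,y,z}$. \qed

\end{document}
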